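# Localization without trapping in locally activated random walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** A locally activated random walk jumps at a rate 1/τ(a) set by the time a it has spent on given activation sites. Such a walk has been stated to break ergodicity exactly when it can be trapped, that is, when ∫da/τ(a) converges. We show that this fails in one and two dimensions, where an intermediate phase exists: the walker is found on the activation sites with probability tending to one, yet it is never trapped. For any finite set of sites and any τ, we obtain the exact joint law of position and activation, and necessary and sufficient criteria for each phase. Localization sets in at τ ∼ a for d = 1, but only at τ ∼ a ln ln a for d = 2, and we determine the limit laws at both thresholds. For τ ∼ ca, the position has a stationary law with x⁻² tails in d = 1. In d = 2 it has a random diffusion exponent, and a further transition occurs at c = π/k for k sites.

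---

Locally activated random walks (LARWs) model agents whose mobility is altered by repeated contact with a fixed region, such as a cell that slows down as it takes up material from a local source [1,2]. The waiting time τ(a) between jumps depends on the activation a, the total time spent so far in that region. When τ increases, every visit lengthens the next one. The basic question is whether this feedback ends up confining the walker.

The model was introduced for Brownian motion on the line in Ref. [1]. Meunier, Mouhot and Roux [3] constructed that process from the Brownian local time. For certain power laws they found that the particle tends to the origin without being absorbed; on a lattice, these power laws already give trapping. Brémont, Jakuszeit, Voituriez and Bénichou [2] solved the lattice model with one activation site in any dimension. They concluded [their Eq. (17)] that a finite fraction of the time is spent on that site if and only if

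$$F(\infty)<\infty,\qquad F(a)=\int_0^a\frac{db}{\tau(b)} .\tag{1}$$

Brémont's thesis [4] adds periodic and random sets of sites, as well as relaxation of the activation. Its summary of results retains a dichotomy between free (τ ≪ a) and trapped (τ ≫ a) walks.

Here we extend the joint law of Ref. [2] to any finite activation set and use it to derive the phase diagram. Condition (1) is the correct criterion for trapping. For d = 1, 2, however, ergodicity breaks strictly earlier, at a threshold that depends on d. Proofs are given in the Supplementary Material (SM).

***Finite activation sets: general framework.*** Let A ⊂ ℤᵈ consist of k sites, including the starting point 0. The walker jumps to a uniformly chosen neighbor at rate 1/τ(a(t)), where a(t) is the time spent in A up to t. The function τ is continuous and positive on [0,∞), and otherwise arbitrary. We write P(x,a,t) for the joint law and P̂(x,a,s) for its Laplace transform in t.

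Let Y be the non-activated walk with unit jump rate, and let

$$G_u(x,y)=\int_0^\infty e^{-ur}\,\mathbb P_x(Y_r=y)\,dr .$$

As in the classical treatment of lattice defects [5], introduce the inverse Γ(u) of the k×k matrix (G_u(y,z)), y,z ∈ A. Set K_u(y,x) = Σ_{z∈A} Γ_{yz}(u)G_u(z,x).

**Theorem 1.** *In any dimension,*

$$\hat P(x,a,s)=\sum_{y\in A}p_y(a,s)\,K_{s\tau(a)}(y,x),\qquad \partial_a p=-\frac{p\,\Gamma(s\tau(a))}{\tau(a)},\tag{2}$$

*where p is a row vector with p_y(0,s) = δ_{y0}.*

For k = 1 this is Eq. (7) of Ref. [2]. For k > 1 the matrices Γ(u) need not commute. We show in the SM that their effect at long times nevertheless reduces to a single scalar function.

***Localization versus trapping.*** Let f(t) = a(t)/t be the fraction of time spent in A. We call the walk *free* if f(t) → 0 in probability, and *localized* if f(t) → 1 in probability. Ergodicity is broken, in the sense of Ref. [2], when the walk is not free. The walk is *trapped* if it makes only finitely many jumps.

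For d ≥ 3 the walker is either trapped or leaves A for good, so Eq. (1) is the only threshold. For d = 1, 2, define

$$w_1(a,\tau)=\frac1{\tau+\sqrt{a\tau}},\qquad w_2(a,\tau)=\frac1{\tau\ln(e+a/\tau)},$$

$$I(a)=\int_0^a w_d(a,\tau(b))\,db,\qquad J=\int_1^\infty w_d(b,\tau(b))\,db .\tag{3}$$

**Theorem 2.** *Let d = 1 or 2, with any finite A and any τ.*

*(i) The walk is free if and only if I(a) → ∞.*

*(ii) The walk is localized if and only if I(a) → 0.*

*(iii) If J < ∞, then f(t) → 1 almost surely (a.s.). If J = ∞, then liminf f(t) = 0 a.s.*

*(iv) If F(∞) < ∞, the walk is a.s. trapped. Otherwise it a.s. visits every site of ℤᵈ at arbitrarily late times.*

*If τ is nondecreasing, then J < ∞ is equivalent to F(∞) < ∞, and localization implies ℙ(x(t) ∈ A) → 1.*

**Corollary.** *Let τ₁(a) = a and τ₂(a) = a ln ln a. The walk is free if τ/τ_d → 0 and localized if τ/τ_d → ∞. It is neither if τ/τ_d → c ∈ (0,∞).*

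For example, τ(a) = (2+a) ln(2+a) gives F(∞) = ∞. The walker is never trapped and explores the whole lattice, yet ℙ(x(t) ∈ A) → 1 for both d = 1 and d = 2. Thus Eq. (1) is not necessary for ergodicity breaking. Moreover, τ ≫ a does not imply trapping, and in d = 2 it does not even imply localization. Among pure power laws only linear τ is affected, and we now examine this case together with the thresholds.

***One-dimensional LARWs.*** At the threshold the position reaches a steady state, although the jump rate keeps decreasing.

**Theorem 3.** *Let d = 1.*

*(a) If τ(a) ∼ ca, then f(t) converges in law to a random variable f_∞ ∈ (0,1). The position law P(x,t) converges to a probability distribution Π(x), with Π(x) ∼ 1/(kcx²) as |x| → ∞. For k = 1, with ν = 1/c,*

$$\mathbb E\,e^{-\sigma/f_\infty}=e^{-\nu(\theta+\sinh\theta)},\qquad \cosh\theta=1+c\sigma,\tag{4}$$

$$\Pi(x)=\nu\int_0^\infty \sinh\theta\;e^{-(|x|+\nu)\theta-\nu\sinh\theta}\,d\theta .\tag{5}$$

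*(b) If k = 1 and τ(a) ∼ ca/ln ln a, then a.s.*

$$\limsup_{t\to\infty}f(t)=\tanh(c/2).\tag{6}$$

The Brownian counterpart of linear τ appears as a borderline case in Ref. [3]. Part (b) shows that the free phase contains walks which, at rare but arbitrarily late times, have spent a finite fraction of their history on the activation site.

***Two-dimensional LARWs.*** In the plane, excursions away from A have logarithmic tails. An excursion begun at any earlier scale of a may therefore still be under way at time t. The contributions of these scales add up to a factor ln ln t, which shifts the threshold.

**Theorem 4.** *Let d = 2, λ = π/(kc) and 0 < β < 1.*

*(a) If τ(a) ∼ ca, then*

$$\mathbb P\big(|x(t)|^2\le t^\beta\big)\to\beta^{\lambda}.\tag{7}$$

*(b) If τ(a) ∼ ca ln ln a, then f(t) converges in law to a variable equal to 1 with probability e^{−λ} and to 0 otherwise. Moreover,*

$$\mathbb P(x(t)\in A)\to e^{-\lambda},\qquad \mathbb P\big(|x(t)|\le e^{(\ln t)^\beta}\big)\to e^{-\lambda(1-\beta)} .\tag{8}$$

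*(c) If τ(a) ∼ ca, then a.s. f(t) → 0 when c < π/k, and a.s. limsup f(t) = 1 when c > π/k. The latter also holds when τ(a) = (π/k)a[1 + O(1/ln ln a)].*

By Eq. (7), the diffusion exponent itself remains random at long times. The limits depend on A only through its number of sites.

For exactly linear τ and k = 1, the ratio t/a observed on the activation site is a continuous-time analogue of an autoregressive sequence with logarithmic-tail innovations. Part (c) then parallels the known recurrence criterion for such sequences [6,7], and the law in part (a) parallels the limit theorem of Ref. [8]. Our proofs do not use these results, and they also cover several sites and the position of the walker.

The regimes are summarized below.

| τ(a) at large a | d = 1 | d = 2 |
|---|---|---|
| τ ≪ a | free | free |
| τ ∼ ca | stationary, x⁻² tails | free, random exponent |
| a ≪ τ ≪ a ln ln a | localized | free |
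| τ ∼ ca ln ln a | localized | ℙ(x ∈ A) → e^{−π/(kc)} |
| τ ≫ a ln ln a, F(∞) = ∞ | localized, not trapped | localized, not trapped |
| F(∞) < ∞ | trapped | trapped |

These results also apply to activating planes and fibers. If the activation set is A×ℤ^{d−m} with A ⊂ ℤᵐ, the transverse coordinate is an m-dimensional LARW with waiting time (d/m)τ. For a single line in ℤ³, the transition of Theorem 4(c) thus lies at c = 2π/3.

In summary, localization and trapping are distinct transitions of recurrent LARWs, each governed by an explicit integral of τ. A walker found on the activation set with probability close to one need not be trapped there. We have not treated persistent walks or general infinite activation sets.

---

# Supplementary Material

Throughout, C denotes a positive constant that may change from line to line, and ≍ denotes equality up to such constants.

## I. EXCURSIONS AND THE JOINT LAW

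### A. Time change

Let L(r) be the time spent by Y in A up to time r. Put a_ℓ = F⁻¹(ℓ), so that da_ℓ/dℓ = τ(a_ℓ). As long as L(r) < F(∞), define

$$t(r)=\int_0^r\tau(a_{L(r')})\,dr',\qquad x(t(r))=Y_r,\qquad a(t(r))=a_{L(r)} .$$

This process jumps at rate 1/τ(a) and satisfies da/dt = 1_A(x), so it is the LARW. A related local-time construction is used in Ref. [3].

The clock t(r) covers [0,∞), since either t(r) ≥ a_{L(r)} → ∞ or τ(a_{L(r)}) is eventually constant. Hence the walk is trapped if L reaches F(∞), and otherwise it follows the whole path of Y. For d ≤ 2, recurrence gives L(∞) = ∞, which proves Theorem 2(iv). For d ≥ 3, transience gives the dichotomy stated in the main text.

Let Z_ℓ ∈ A be the position at local time ℓ. From y ∈ A, the walk jumps directly to each neighbor in A at rate 1/(2d). It also starts excursions outside A that end at z and have duration ζ for Y, at a rate n_{yz}(dζ) per unit ℓ. Time reversal gives n_{yz} = n_{zy}, and the total rate of leaving y is 1.

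The i-th excursion starts at local time ℓ_i and activation b_i. Its physical duration is D_i = τ(b_i)ζ_i. The time needed to exceed activation a is

$$T(a)=a+R(a),\qquad R(a)=\sum_{b_i\le a}D_i,\qquad\text{and}\qquad a(t)>a\iff T(a)<t.\tag{S1}$$

We use two elementary bounds. For any φ ≥ 0,

$$\mathbb E\sum_i\varphi(b_i,\zeta_i)\le\sum_{y,z}\int\frac{db}{\tau(b)}\int n_{yz}(d\zeta)\,\varphi(b,\zeta).\tag{S2}$$

Since a(t) never decreases, we also have

$$\mathbb P\big(a(t)\ge b_0\text{ and a jump occurs in }[t,t']\big)\le\frac{t'-t}{\inf_{b\ge b_0}\tau(b)} .\tag{S3}$$

### B. Proof of Theorem 1

On A we have dt = da. Therefore, for y ∈ A,

$$\hat P(y,a,s)=p_y(a,s):=\mathbb E[e^{-sT(a)};Z_{F(a)}=y].$$

With u = sτ(a_ℓ), the forward equation in ℓ is dp/dℓ = −pΓ̃(u), where

$$\tilde\Gamma_{yz}(u)=(1+u)\delta_{yz}-\frac{1_{y\sim z}}{2d}-\int e^{-u\zeta}\,n_{yz}(d\zeta).\tag{S4}$$

For τ ≡ 1, integrating the solution over ℓ shows that Γ̃(u)⁻¹ is the restriction of G_u to A. Hence Γ̃ = Γ.

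For x ∉ A, decompose over the last exit from A. The factor 1/τ in the exit rate cancels the factor τ in dt = τ dr. This gives P̂ = Σ_y p_y K̃_u(y,x), with

$$\tilde K_u(y,x)=\frac1{2d}\sum_{y'\sim y,\;y'\notin A}\int_0^\infty e^{-ur}\,\mathbb P_{y'}(Y_r=x,\ r<r_A)\,dr=\mathbb E_x[e^{-ur_A};Y_{r_A}=y].\tag{S5}$$

Here r_A is the hitting time of A, and the second equality follows by time reversal.

Taking τ ≡ 1 gives G_u(z,x) = Σ_y G_u(z,y)K̃_u(y,x) for z ∈ A, so K̃ = K. For x ∈ A we have K_u(y,x) = δ_{yx}. This proves Eq. (2), and shows that 0 ≤ K ≤ 1. ∎

## II. REDUCTION TO A SCALAR PROBLEM

From now on d ≤ 2. By Eq. (S4),

$$\Gamma(u)=u-Q+W(u),\qquad W_{yz}(u)=\int(1-e^{-u\zeta})\,n_{yz}(d\zeta)\ge0,$$

where Q is the generator of Z. It is symmetric and irreducible, so Z mixes to the uniform law on A at an exponential rate ω > 0. Define

$$\psi(u)=\frac1k\sum_{y,z}W_{yz}(u).$$

This function is increasing, with 0 < ψ(u) ≤ 1 for u > 0.

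### A. Asymptotics of ψ

We use standard properties of g(u) = G_u(0,0) [5]. In d = 1, g(u) = [u(u+2)]^{−1/2}. In d = 2, g(u) = π⁻¹ ln(1/u) + O(1) as u → 0. In both cases g(u) − G_u(0,z) is bounded for fixed z.

The vector Γ**1** is nonnegative, its entries sum to k(u+ψ), and Σ_z G_u(0,z)(Γ**1**)_z = 1. Hence k(u+ψ) = 1/[g(u)+O(1)]. As u → 0, this gives

$$\psi(u)\sim\frac{\sqrt{2u}}k\quad(d=1),\qquad \psi(u)=\frac{\pi}{k\ln(1/u)}+O\Big(\frac1{\ln^2 u}\Big)\quad(d=2).\tag{S6}$$

Consequently ψ(τ/a)/τ ≍ w_d(a,τ), uniformly in a, τ > 0.

### B. The main estimate

**Lemma.** *Let u(ℓ) ≥ 0 on [ℓ₀,ℓ₁], and let m = 𝔼 exp[−Σ u(ℓ_i)ζ_i], summed over the excursions in this interval. Write ψ for ψ(u(ℓ)), and set Φ₁ = ∫ψ dℓ and Φ₂ = ∫ψ² dℓ. For any starting site Z_{ℓ₀},*

$$m\ge e^{-k\Phi_1},\qquad |\ln m+\Phi_1|\le C\Phi_2+C\int_{\ell_0}^{\ell_1}e^{-\omega(\ell-\ell_0)}\psi\,d\ell .\tag{S7}$$

*The last integral is at most C min(1, √Φ₂).*

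*Proof.* Regard m as a function of the upper endpoint ℓ. Then m = q**1**, where the row vector q solves q′ = q(Q−W). Put ρ = q/m and δ = ρ − **1**ᵀ/k. Then

$$(\ln m)'=-\rho W\mathbf 1=-\psi-\delta W\mathbf 1 .$$

Since ρW**1** ≤ kψ, the first bound follows.

Next, δ′ = δQ − ρW + (ρW**1**)ρ. The last two terms together have zero sum, and their ℓ¹ norm is at most 2kψ. Mixing therefore gives

$$\|\delta(\ell)\|_1\le Ce^{-\omega(\ell-\ell_0)}+C\int_{\ell_0}^{\ell}e^{-\omega(\ell-\ell')}\psi(\ell')\,d\ell'.$$

Insert this into |δW**1**| ≤ kψ‖δ‖₁, integrate over ℓ, and use 2ψ(ℓ)ψ(ℓ′) ≤ ψ(ℓ)² + ψ(ℓ′)². This gives the second bound. The final remark follows from ψ ≤ 1 and the Cauchy–Schwarz inequality. ∎

We apply the lemma with u = sτ and dℓ = db/τ(b). Then m is the Laplace transform of an increment of R.

## III. CRITERIA FOR LOCALIZATION

### A. Proof of Theorem 2(i) and (ii)

Take s = 1/a on the activation interval [0,a]. Then m = 𝔼e^{−R(a)/a} and Φ₁ ≍ I(a). The last integral in Eq. (S7) tends to 0 as a → ∞, by dominated convergence.

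Choose u₀ so that Cψ(u₀) ≤ 1/2, with C the constant in Eq. (S7). Replacing u by ū = min(u,u₀) can only increase m. For ū we have CΦ₂ ≤ Φ₁/2, and ψ(ū) ≥ ψ(u₀)ψ(u). With κ = ψ(u₀)/2, and Φ₁ computed for the original u, the lemma gives

$$e^{-k\Phi_1}\le \mathbb E\,e^{-R(a)/a}\le e^{-\kappa\Phi_1+o(1)} .\tag{S8}$$

Thus R(a)/a → ∞ in probability if and only if I → ∞. Likewise R(a)/a → 0 in probability if and only if I → 0. By Eq. (S1), for 0 < γ < 1,

$$\mathbb P(f(t)>\gamma)=\mathbb P\Big(\frac{R(\gamma t)}{\gamma t}<\frac1\gamma-1\Big).\tag{S9}$$

This proves (i) and (ii). ∎

### B. Proof of Theorem 2(iii)

Suppose J < ∞. By Eq. (S2),

$$\mathbb E\sum_{b_i\ge1}(1-e^{-D_i/b_i})\le CJ,$$

so Σ_{b_i≥1} D_i/b_i < ∞ a.s. Dominated convergence for this series gives R(a)/a → 0. Since t ≤ T(a(t)) and a(t) → ∞, we get f(t) → 1.

Suppose J = ∞. Let H_y(r) = Σ_z n_{yz}((r,∞)) and H = k⁻¹Σ_y H_y, so that ψ(u) = u∫₀^∞ e^{−ur}H(r)dr. The function H is monotone, and ψ varies regularly at 0 with index 1/2 or 0. By Karamata's Tauberian theorem [9], H(r)/ψ(1/r) tends to a positive constant as r → ∞. For each M > 0 there is thus c_M > 0 such that H(M/u) ≥ c_M ψ(u) for all u > 0.

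It follows that, for some y ∈ A, the function χ(ℓ) = H_y(Ma_ℓ/τ(a_ℓ)) ≤ 1 has infinite integral. By mixing, ∫₀^ℓ χ 1_{Z=y} has mean k⁻¹∫₀^ℓ χ + O(1) and variance at most C∫₀^ℓ χ. It is nondecreasing in ℓ, so Chebyshev's inequality shows that it diverges a.s.

This integral is a lower bound for the compensator of the number of excursions with D_i > Mb_i. By Lévy's conditional Borel–Cantelli lemma, there are infinitely many such excursions. At the end of each one, f ≤ 1/(1+M). Since M is arbitrary, liminf f = 0. ∎

### C. Nondecreasing τ, and the Corollary

The function w_d decreases in both arguments. Also, a·w_d(a,τ) depends only on τ/a, and tends to 0 only if τ/a → ∞.

Let τ be nondecreasing. Since w_d ≤ 1/τ, F(∞) < ∞ implies J < ∞. Conversely, if J < ∞, then

$$\tfrac a2\,w_d(a,\tau(a))\le\int_{a/2}^a w_d(b,\tau(b))\,db\to0 .$$

Hence τ(a)/a → ∞, so w_d(b,τ(b)) ∼ 1/τ(b) and F(∞) < ∞.

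Similarly, I(a) ≥ a·w_d(a,τ(a)), so localization forces τ(a)/a → ∞. Whenever τ(a)/a → ∞, we have

$$\mathbb P\big(f(t)>3/4,\ x(t)\notin A\big)\to0 .\tag{S10}$$

Indeed, on this event a(t/2) > t/4, and the walker must leave A during [t/2,t]. Equation (S3) shows that this has vanishing probability. This completes the proof of Theorem 2.

For the Corollary, suppose τ ∼ cτ_d. In d = 1,

$$I(a)\to\int_0^1\frac{d\xi}{c\xi+\sqrt{c\xi}}=\frac2c\ln(1+\sqrt c).$$

In d = 2, I ≍ Φ₁, and Φ₁ → π/(kc) by Sec. V A. Both limits are finite and positive. They diverge as c → 0 and vanish as c → ∞. Now I decreases when τ increases, and changing τ on a bounded interval changes I by o(1). Comparison with cτ_d for every c proves the Corollary. ∎

## IV. ONE-DIMENSIONAL LARW

### A. Proof of Theorem 3(a)

Set a = σ/s and let s → 0. The coefficients in Eq. (2) converge, locally uniformly in σ > 0, to those of

$$\frac{dp^*}{d\sigma}=-\frac{p^*\,\Gamma(c\sigma)}{c\sigma}.\tag{S11}$$

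Fix σ₀ ≤ 1. We have p_y(σ₀/s,s) ≤ ℙ(Z_{F(σ₀/s)} = y) → 1/k. By Eqs. (S6) and (S7), the total mass of p(σ₀/s,s) is at least 1 − C√σ₀ − o(1). Hence p(σ₀/s,s) lies within C√σ₀ + o(1) of the uniform vector.

The flow is substochastic, so it contracts ℓ¹ distances. Letting σ₀ → 0, we conclude that p(σ/s,s) converges to the solution p\*(σ) of Eq. (S11) with p\*_y(0⁺) = 1/k.

In particular, 𝔼e^{−σT(a)/a} → p\*(σ)**1**, and this limit tends to 1 as σ → 0. The argument for Eq. (S8), now with s = σ/a, gives

$$e^{\sigma}p^*(\sigma)\mathbf 1\le\exp\Big[-\kappa\int_0^\sigma\frac{\psi(c\sigma')}{c\sigma'}\,d\sigma'\Big],$$

which tends to 0 as σ → ∞. So T(a)/a converges in law to a variable with values in (1,∞). By Eq. (S9), f(t) converges in law to its inverse f_∞.

For the position, p**1** ≤ e^{−σ} and K ≤ 1. Dominated convergence gives

$$s\int_0^\infty\hat P(x,a,s)\,da\to\Pi(x):=\int_0^\infty\sum_y p^*_y(\sigma)K_{c\sigma}(y,x)\,d\sigma .\tag{S12}$$

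By Eq. (S3), for any ε, δ > 0,

$$\limsup_{t\to\infty}\ \sup_{t\le t'\le(1+\delta)t}|P(x,t')-P(x,t)|\le\mathbb P(f_\infty\le\varepsilon)+\frac{\delta}{c\varepsilon}.$$

The left side therefore vanishes as δ → 0, that is, P(x,·) is slowly oscillating. Schmidt's Tauberian theorem [10] states that a bounded, slowly oscillating function φ with sφ̂(s) → Π as s → 0 satisfies φ(t) → Π. Hence P(x,t) → Π(x).

Since Σ_x K_u(y,x) = (Γ(u)**1**)_y/u, Eq. (S11) gives Σ_x Π(x) = p\*(0⁺)**1** = 1.

Let y₊ = max A and cosh θ = 1 + u. For x > y₊, Eq. (S5) gives K_u(y,x) = δ_{y,y₊}e^{−(x−y₊)θ}. Therefore

$$\Pi(x)=\frac1c\int_0^\infty p^*_{y_+}\,e^{-(x-y_+)\theta}\sinh\theta\,d\theta\sim\frac1{kcx^2}.$$

The left tail is obtained in the same way.

For k = 1 we have Γ(u) = sinh θ, K_u(0,x) = e^{−|x|θ}, and

$$\int_0^u\frac{\Gamma(u')}{u'}\,du'=\int_0^u\sqrt{1+2/u'}\,du'=\theta+\sinh\theta .\tag{S13}$$

Thus p\* = e^{−ν(θ+sinh θ)}, which gives Eqs. (4) and (5). ∎

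### B. Proof of Theorem 3(b)

Let N = c⁻¹ ln ln a and s = uN/a, with u = cosh θ − 1 fixed. For k = 1, Eq. (2) integrates to

$$-\ln\mathbb E\,e^{-sT(a)}=s\int_0^a\sqrt{1+\frac2{s\tau(b)}}\,db=N\,[\theta+\sinh\theta+o(1)].\tag{S14}$$

To obtain the last equality, note that sτ(aξ) → uξ. Moreover sτ(aξ) ≥ uξ/2 outside a bounded range of b = aξ, and that range contributes O(√s). Dominated convergence and Eq. (S13) then apply.

The derivative of θ + sinh θ with respect to u is coth(θ/2). Given γ ∈ (0,1), choose θ with tanh(θ/2) = γ, so that u/γ = sinh θ. Chernoff's bound gives

$$\mathbb P(T(a)\le a/\gamma)\le e^{-N[\theta+o(1)]}.$$

For the lower bound, tilt the law by e^{−sT(a)} with a parameter θ′ > θ. The limit in Eq. (S14) is differentiable in u. Chernoff's bound under the tilted law therefore shows that T(a)/a → coth(θ′/2) < 1/γ in probability. Undoing the tilt gives ℙ(T(a) ≤ a/γ) ≥ e^{−N[θ′+o(1)]}. Letting θ′ ↓ θ, we obtain

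$$\mathbb P(T(a)\le a/\gamma)=(\ln a)^{-2\,\mathrm{artanh}(\gamma)/c+o(1)}.\tag{S15}$$

If γ > tanh(c/2), these probabilities are summable along a = qⁿ for any q > 1. Borel–Cantelli and the monotonicity of T give limsup f ≤ qγ.

If γ < tanh(c/2), they are not summable along a_n = n^{4n}. The increments T(a_n) − T(a_{n−1}) are independent and are at most T(a_n). Hence T(a_n) − T(a_{n−1}) ≤ a_n/γ infinitely often, a.s. The first equality in Eq. (S14) also gives

$$1-\mathbb E\,e^{-T(a_{n-1})/a_n}=O\big(n^{-2}\sqrt{\ln n}\big).$$

This is summable, so T(a_{n−1})/a_n → 0 a.s. Since f(T(a)) = a/T(a), we get limsup f ≥ γ. ∎

## V. TWO-DIMENSIONAL LARW: LIMIT LAWS

Write h(v) = e^{−v}τ(e^v), so that db/τ(b) = dv/h(v) for b = e^v. In Theorem 4(a), h → c. In Theorem 4(b), h ∼ c ln v. Put

$$U=\ln t,\qquad V_0=\sqrt{\ln U},\qquad V_t=\ln[t/a(t)].$$

In both cases 1/C ≤ h(v) ≤ C ln U for 0 ≤ v ≤ U. Activations b ≤ 1 contribute o(1) to all the integrals below.

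### A. Law of the activation

Let V₀ ≤ V < U, a = te^{−V} and s = σ/t, with σ > 0 fixed. Since ln h = o(V₀), Eq. (S6) gives

$$\psi(s\tau(e^v))\sim\frac{\pi}{k(U-v)}$$

uniformly for 0 ≤ v ≤ U − V. Hence

$$\Phi_2\to0,\qquad\Phi_1=[1+o(1)]\,\frac\pi k\int_0^{U-V}\frac{dv}{h(v)(U-v)}+o(1).\tag{S16}$$

Suppose Φ₁ → Λ, which by Eq. (S16) does not depend on σ. The lemma gives 𝔼e^{−σR(a)/t} → e^{−Λ} for every σ > 0. By the extended continuity theorem for Laplace transforms [9], R(a)/t converges in law to a variable equal to 0 with probability e^{−Λ} and to ∞ otherwise. As a/t → 0, Eq. (S1) yields ℙ(V_t < V) → e^{−Λ}.

In case (a), the choice V = βU gives Λ = λ ln(1/β). Therefore

$$\mathbb P(V_t<\beta U)\to\beta^\lambda .\tag{S17}$$

In case (b), the range v ≤ U/2 contributes o(1) to Φ₁. On v ≥ U/2 we have h ∼ c ln U. The choices V = U^β and V = V₀ thus give

$$\mathbb P(V_t<U^\beta)\to e^{-\lambda(1-\beta)},\qquad \mathbb P(V_t<V_0)\to e^{-\lambda}.\tag{S18}$$

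Still in case (b), extend the activation interval up to a = t. The extra range U − V₀ ≤ v ≤ U adds O(V₀/ln U) = o(1) to both Φ₁ and Φ₂. So Φ₁ → λ, as used in Sec. III C, and 𝔼e^{−σR(a)/a} → e^{−λ} for all σ > 0. By Eq. (S9), f(t) has the two-point limit law stated in Theorem 4(b).

The events {f(t) > 3/4} ⊂ {V_t < V₀} therefore have the same limiting probability. By Eq. (S10), the walker is in A on {V_t < V₀}, up to an event of vanishing probability.

### B. Law of the position

We claim that in both cases, on the event B = {V_t ≥ V₀},

$$\ln|x(t)|^2=[1+o(1)]\,V_t\quad\text{in probability.}\tag{S19}$$

Let b\* = te^{−V₀}. For D ≤ t we have D/t ≤ C(e^{−D/t} − e^{−2D/t}). Equation (S6) gives ψ(2u) − ψ(u) = O(ψ(u)²). By Eqs. (S2) and (S16),

$$\mathbb E\sum_{b_i\le b^*,\,D_i\le t}\frac{D_i}t\le C\int_0^{b^*}\psi\big(\tau(b)/t\big)^2\frac{db}{\tau(b)}\to0 .$$

On B, the time spent in A and the completed excursions thus add up to less than t/2, except with vanishing probability. The walker is then in an excursion that began at a time t_i ≤ t/2.

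That excursion has run for a time r = (t − t_i)/τ(b_i) of Y, with b_i = a(t). Since ℙ(a(t) < 1) → 0, we may write ln r = V_t + O(ln ln U) = [1+o(1)]V_t.

Fix 0 < δ < 1. The bound sup_x ℙ(Y_r = x) ≤ C/r and Chebyshev's inequality give, for Y started next to A,

$$\mathbb P\big(|Y_r|^2\notin[r^{1-\delta},r^{1+\delta}]\big)\le Cr^{-\delta}.$$

An excursion is a free walk stopped on hitting A, and r is known when the excursion starts. Sum this bound over all excursions with b_i ≤ b\* and t_i ≤ t/2. The probability that one of them is under way at time t with a position outside this range is at most

$$C\int_0^{b^*}\Big(\frac{\tau(b)}t\Big)^{\delta}\frac{db}{\tau(b)}\le Ce^{-\delta V_0}\to0 .$$

This proves Eq. (S19).

In case (a), ℙ(B) → 1, so Eqs. (S17) and (S19) give Eq. (7). In case (b), the walker is outside A on B and inside A on its complement, up to events of vanishing probability. Equations (S18) and (S19) then give Eq. (8). In both cases we used the continuity of the limits in β. ∎

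## VI. TWO-DIMENSIONAL LARW: THE TRANSITION AT c = π/k

### A. Probability estimates

Let h → c and μ(v) = π/[kh(v)], so that μ → λ. For integers 0 ≤ j < n, set

$$\Lambda(j,n)=\int_j^n\frac{\mu(v)\,dv}{1+n-v},\qquad\text{so that}\qquad\Lambda(0,n)=[\lambda+o(1)]\ln n .$$

Apply the lemma on the activation interval [e^j,e^n] with s = Me^{−n}, where M ≥ 1. Take a large constant C₀.

The range n − v ≤ 2 ln M + C₀ contributes O(1 + ln M) to each of Φ₁, Φ₂ and Λ. On the remaining range, Eq. (S6) gives

$$\psi=\frac{\pi}{k(1+n-v)}+O\Big(\frac{1+\ln M}{(n-v)^2}\Big).$$

There the error term and ψ² both have bounded integrals. Uniformly in j, n, M and the starting site, we obtain

$$\mathbb E\exp\big\{-Me^{-n}[R(e^n)-R(e^j)]\big\}=e^{-\Lambda(j,n)+O(1+\ln M)} .\tag{S20}$$

For j = 0 the term R(1) may be dropped, because activations in [0,1] contribute O(1).

Fix ε > 0, and let X_n = e^{−n}R(e^n) and E_n = {X_n ≤ ε}. We have

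$$e^{-MX_n}-e^{-(M-1)\varepsilon}e^{-X_n}\le 1_{E_n}\le e^{\varepsilon}e^{-X_n}.$$

Take expectations and use Eq. (S20). For M large and fixed, the factor M^{−C} dominates e^{−(M−1)ε}. Together with the Markov property at activation e^j, this gives

$$\mathbb P(E_n)\asymp e^{-\Lambda(0,n)},\qquad \mathbb P(E_j\cap E_n)\le C\,\mathbb P(E_j)\,e^{-\Lambda(j,n)},\tag{S21}$$

with constants depending on ε.

### B. Proof of Theorem 4(c)

*Case λ > 1.* Here Σℙ(E_n) < ∞ for every ε, so X_n → ∞ a.s. By the monotonicity of R, f(t) → 0 a.s.

*Case λ < 1.* Choose λ′ ∈ (λ,1). For N < j < n ≤ 2N,

$$\Lambda(0,n)-\Lambda(j,n)\le\lambda'\ln\frac{1+n}{1+n-j}+C .$$

Hence ℙ(E_j∩E_n) ≤ Cℙ(E_j)ℙ(E_n)[N/(n−j)]^{λ′}. Define

$$S_N=\sum_{N<n\le2N}\frac{1_{E_n}}{\mathbb P(E_n)} .$$

Then 𝔼S_N = N, and

$$\mathbb ES_N^2\le N^{1+\lambda+o(1)}+CN^{\lambda'}\sum_{N<j<n\le2N}(n-j)^{-\lambda'}\le CN^2 .$$

*Case μ(v) = 1 + O(1/ln v).* Here Λ(0,n) = ln n + O(1). For N ≤ j < n ≤ N², also Λ(j,n) = ln(n−j) + O(1). In this case define S_N = Σ_{N≤n≤N²} 1_{E_n}. Equation (S21) gives 𝔼S_N ≍ ln N and 𝔼S_N² ≤ C ln²N.

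In the last two cases, ℙ(S_N > 0) ≥ (𝔼S_N)²/𝔼S_N² ≥ 1/C for all large N. So E_n occurs infinitely often with positive probability, and the event

$$\mathcal E=\{\liminf_{a\to\infty}R(a)/a\le\varepsilon\}$$

has positive probability.

The event 𝓔 does not depend on the excursions before any fixed local time ℓ. Its conditional probability given the past is therefore a function φ_ℓ(Z_ℓ). These functions satisfy φ_ℓ = e^{ℓ′Q}φ_{ℓ+ℓ′}. Letting ℓ′ → ∞ and using mixing, we see that φ_ℓ is constant on A, hence equal to ℙ(𝓔). Lévy's zero–one law then gives ℙ(𝓔) = 1.

Since ε is arbitrary and f(T(a)) = 1/[1 + R(a)/a], we conclude that limsup f(t) = 1 a.s. ∎
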